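\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{example}[subsection]{Example}
\newtheorem{subdefinition}[subsubsection]{Definition}
\newtheorem{sublemma}[subsubsection]{Lemma}
\newtheorem{subproposition}[subsubsection]{Proposition}
\newtheorem{subtheorem}[subsubsection]{Theorem}
\newtheorem{subcorollary}[subsubsection]{Corollary}
\newtheorem{subremark}[subsubsection]{Remark}
\newtheorem{subexample}[subsubsection]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
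\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pre}{W\mathcal{A}^{\mathrm{pre}}}
\newcommand{\uds}{W\mathcal{A}^{\mathrm{pre}}_{\mathrm{uds}}}
\newcommand{\udq}{W\mathcal{A}^{\mathrm{pre}}_{\mathrm{udq}}}
\newcommand{\hatW}{\widehat{W}\mathcal{A}}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Coim}{Coim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\df}{def}

\title{\Large Weight filtrations beyond semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
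Echter derived the exactness properties of mixed structures from the semistability of their graded pieces. We give a necessary and sufficient condition for these properties in any exact category. For slope functions whose rank is invariant under epi-monics, we then drop all conditions on the filtered objects and bound the failure of strictness sharply by their instability. We also answer Echter's question on extensions of mixed structures.
\end{abstract}

\section{Introduction}

Deligne proved that morphisms of mixed Hodge structures are strict and that mixed Hodge structures form an abelian category \cite{Del71}. The same is true of Simpson's mixed twistor structures \cite{Sim}, and of the mixed Galois representations of local fields which go back to \cite{Del80}. Echter \cite{Ech} recently gave one proof for all three cases, using Andr\'e's theory of slopes \cite{And}.

To recall the result, let $\cA$ be a quasi-abelian category with a $\Lambda$-valued slope function which increases strictly along non-invertible epi-monics. Let $\pre$ be the category of objects of $\cA$ with a finite ascending $\Lambda$-indexed filtration. An object $M$ belongs to $\udq$ if all slopes of $\gr_\lambda M$ are at least $\lambda$ for every $\lambda$, and to $\uds$ if they are at most $\lambda$. The intersection $W\cA$ is the category of mixed structures. By \cite[Theorem A]{Ech}, a morphism from $\udq$ to $\uds$ is strict, has kernel in $\udq$ and cokernel in $\uds$, and these are computed in $\Fun(\Lambda,\cA)$. Consequently $W\cA$ is abelian and exactly embedded in $\Fun(\Lambda,\cA)$ \cite[Theorem B]{Ech}.

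These statements have hypotheses on the category and hypotheses on the two objects. We remove each kind in turn.

Call a pair $(\cX,\cY)$ of classes of objects in an exact category \emph{admissible} if every morphism from $\cX$ to $\cY$ is admissible, with kernel in $\cX$ and cokernel in $\cY$. For a family $\cU=(\cU_\lambda)$ of classes, let $W\cU$ consist of the finitely filtered objects with $\gr_\lambda\in\cU_\lambda$ (Definition \ref{def:WU}). Theorem \ref{thm:criterion} and Corollary \ref{cor:abelian} say:

\begin{thmA}
Let $\cE$ be any exact category and $\Lambda$ any partially ordered set.
\begin{itemize}
\item[(1)] The pair $(W\cU,W\cV)$ is admissible in $\Fun(\Lambda,\cE)$ if and only if each $(\cU_\lambda,\cV_\lambda)$ is admissible in $\cE$ and $\Hom(\cU_\lambda,\cV_\nu)=0$ for $\lambda>\nu$.
\item[(2)] For full additive subcategories $\cP_\lambda\subset\cE$, the category $W\cP$ is abelian and exactly embedded if and only if each $\cP_\lambda$ is so and $\Hom(\cP_\lambda,\cP_\nu)=0$ for $\lambda>\nu$.
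\end{itemize}
\end{thmA}

This contains both theorems of \cite{Ech} in their full generality (Remark \ref{rmk:recover}). It requires no rank, no degree and no chain condition, and $\cE$ need not have kernels.

For the second step we return to $\cA$ and assume
\begin{equation}\tag{R}\label{eq:R}
\text{the domain and codomain of an epi-monic in $\cA$ have the same rank.}
\end{equation}
This is not assumed in \cite{Ech}. It holds in the three cases above, and it is automatic when slopes are unbounded in both directions (Remark \ref{rmk:R}). Let $h^+(M)$ be the total amount by which the slopes of the pieces $\gr_\lambda M$ exceed $\lambda$, and $h^-(M)$ the total amount by which they fall short of $\lambda$. Each morphism $f$ in $\pre$ has a \emph{defect} $\df(f)\ge0$, which vanishes exactly when $f$ is strict (Definition \ref{def:defect}). Theorem \ref{thm:ineq}, Corollary \ref{cor:AR} and Theorem \ref{thm:complex} give:

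\begin{thmB}
Assume \eqref{eq:R} and let $f\colon M\to N$ be an arbitrary morphism in $\pre$.
\begin{itemize}
\item[(1)] We have
\[
\df(f)+h^-(\Ker f)+h^+(\Coker f)\ \le\ h^-(M)+h^+(N).
\]
\item[(2)] Suppose that for all $\lambda$ the slopes of $\gr_\lambda M$ are at least $\lambda-a$ and those of $\gr_\lambda N$ are at most $\lambda+b$. Then for all $\lambda$,
\[
f(M)\cap W_{\le\lambda}N\ \subset\ f\bigl(W_{\le\lambda+(a+b)\rk f}\,M\bigr).
\]
\item[(3)] Let $\mathbb Z\subset\Lambda$ and let $K$ be a complex with a $\mathbb Z$-indexed filtration which is finite in each degree. Its spectral sequence, formed in the left abelian envelope of $\cA$, satisfies in every total degree $n$
\[
\sum_{r\ge1}r\cdot\rk\bigl(d_r\colon E_r^n\to E_r^{n+1}\bigr)+h^-(E_\infty^n)+h^+(E_\infty^{n+1})\ \le\ h^-(E_1^n)+h^+(E_1^{n+1}).
\]
\end{itemize}
\end{thmB}

The hypothesis of \cite[Theorem A]{Ech} is precisely the vanishing of the right-hand side of (1). All three bounds are attained in every rank by vector bundles on $\mathbb P^1$ (Example \ref{ex:sharp}).

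The proof uses a degree function $\delta$ on $\pre$ itself. Let $\hatW$ be the category of $\delta$-semistable objects of slope zero. With it we find hypotheses for strictness which cannot be weakened, and we settle the question, raised in \cite[Remark 3.2.2(2)]{Ech}, whether $W\cA$ is closed under extensions in $\pre$ (Theorems \ref{thm:maximal} and \ref{thm:ext}). Write $F_\mu$ for the slope filtration.

\begin{thmC}
Assume \eqref{eq:R}.
\begin{itemize}
\item[(1)] The category $\hatW\supset W\cA$ is abelian and closed under extensions in $\pre$. It is maximal among the full subcategories of $\pre$ all of whose morphisms are strict in $\pre$.
\item[(2)] $W\cA$ is closed under extensions in $\pre$ if and only if $Q\to X/F_\mu^{>\lambda}X$ is strict for every strict subobject $Q\subset X$ in $\cA$ and every $\lambda$. This fails for Hodge structures and for twistor structures.
\end{itemize}
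\end{thmC}

Several ingredients come from earlier work. The induction behind Theorem A is modelled on Ringel's simplification \cite{Rin}, in Enomoto's version for exact categories \cite{Eno}, and on \cite[Lemma 1.3]{Sim}. Enomoto shows that pairwise Hom-orthogonal bricks generate, under extensions, an exactly embedded abelian category of finite length. The gluing of $t$-structures \cite[1.4]{BBD}, \cite{CP} is a triangulated counterpart. Thus the sufficiency in Theorem A(2) is close to known results; what we add is the form with two classes and no finite length assumption, together with the converse. The numbers $h^\pm$ are built from the positive degree of \cite{Che}. Up to normalisation, $\delta$ is the degree of Faltings and W\"ustholz \cite{FW} for multifiltered vector spaces, and that of \'Alvarez-C\'onsul and Garc\'ia-Prada \cite{AG} for filtered bundles. In the Hodge case, the abelian category $\hatW$ appears in Penacchio's work \cite{Pen}. We are not aware of earlier versions of Theorem B, of the maximality in Theorem C(1), or of Theorem C(2).

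Section \ref{sec:examples} treats examples. In the appendix, we use $\delta$ to extend both theorems of \cite{Ech}, under \eqref{eq:R}, to real-valued ranks and infinite filtrations, where an induction on breaks is not available.

\section{Preliminaries}

\begin{notation}
We follow \cite{Buh} for exact categories. A morphism is \emph{admissible} if it is an admissible epi followed by an admissible monic. A \emph{class} of objects always contains $0$ and is closed under isomorphisms. We write $\cX*\cY$ for the class of middle terms of short exact sequences $0\to X\to E\to Y\to0$ with $X\in\cX$ and $Y\in\cY$. This operation is associative by the Noether isomorphism \cite[Lemma 3.5]{Buh} and its dual.

We use two more standard facts. If the outer components of a morphism of short exact sequences are admissible epis, then so is the middle component (the five lemma, \cite[Corollary 3.2]{Buh}), and the three kernels form a short exact sequence (the $3\times3$ lemma, \cite[Corollary 3.6]{Buh}). The dual statements hold for admissible monics and cokernels.
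\end{notation}

\begin{definition}\label{def:WU}
Let $\cE$ be an exact category and $\Lambda$ a partially ordered set. Give $\Fun(\Lambda,\cE)$ the pointwise exact structure. For $X\in\cE$, let $X\at\lambda$ be the functor which is constant with value $X$ on $\{\nu\ge\lambda\}$ and zero elsewhere. Then $\Hom(X\at\lambda,E)=\Hom(X,E(\lambda))$, and in particular
\begin{equation}\label{eq:hom}
\Hom(X\at\lambda,Y\at\nu)=\begin{cases}\Hom(X,Y)&\text{if }\lambda\ge\nu,\\0&\text{otherwise.}\end{cases}
\end{equation}
Fix a total order $\prec$ refining the order of $\Lambda$. For a family $\cU=(\cU_\lambda)_{\lambda\in\Lambda}$ of classes in $\cE$, put
\[
W\cU=\bigcup_{\lambda_1\prec\dots\prec\lambda_m}\cU_{\lambda_1}\at{\lambda_1}*\dots*\cU_{\lambda_m}\at{\lambda_m}.
\]
\end{definition}

By the five lemma, the transition maps of an object of $W\cU$ are admissible monics. If $\Lambda$ is totally ordered, $W\cU$ consists of the finite ascending filtrations with $\gr_\lambda\in\cU_\lambda$ for all $\lambda$. In general $W\cU$ does not depend on $\prec$. Indeed, if $\lambda$ and $\nu$ are incomparable, an extension $E$ of $X\at\lambda$ by $Y\at\nu$ has $E(\lambda)\cong X$ and therefore splits, so adjacent factors with incomparable indices can be exchanged.

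\begin{definition}\label{def:slopes}
Our conventions on slopes are those of \cite[Section 2]{Ech}.
\begin{itemize}
\item[(1)] A \emph{quasi-abelian} category $\cA$ is an additive category with kernels and cokernels in which the kernel--cokernel pairs form an exact structure. Its admissible morphisms are called \emph{strict}. For every $g$, the map $\Coim g\to\im g$ is epi-monic \cite[Corollary 1.1.5]{Sch}. Images $g(P)$ and sums $P+Q$ are always taken as strict subobjects.
\item[(2)] Let $\Lambda$ be a totally ordered, uniquely divisible abelian group. Let $\rk$ and $\deg$ be functions on $\cA$ with values in $\mathbb N$ and $\Lambda$, additive on short exact sequences, with $\rk X>0$ for $X\ne0$. We call $\mu=\deg/\rk$ a \emph{slope function} if
\begin{equation}\tag{$\dagger$}\label{eq:dagger}
\mu(X)<\mu(Y)\quad\text{for every non-invertible epi-monic }X\to Y.
\end{equation}
We put $\deg_\lambda=\deg-\lambda\rk$.
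\item[(3)] Each $X$ has a unique finite descending filtration $F_\mu$ whose $\lambda$th graded piece is zero or semistable of slope $\lambda$ \cite[Theorem 1.4.7]{And}. The \emph{slopes of $X$} are its breaks $\sigma_1,\dots,\sigma_{\rk X}$, each repeated according to the rank of the graded piece. They are all at most $\lambda$ if and only if $\deg_\lambda S\le0$ for every strict subobject $S$, and this property passes to subobjects and extensions \cite[Lemma 3.3.1]{Ech}. The dual statements hold for lower bounds. With $t_+=\max(t,0)$, put
\[
\deg^+_\lambda X=\sum_i(\sigma_i-\lambda)_+,\qquad \deg^-_\lambda X=\sum_i(\lambda-\sigma_i)_+ .
\]
Thus $\deg_\lambda^+-\deg_\lambda^-=\deg_\lambda$.
\item[(4)] The categories $\pre$, $\udq$, $\uds$ and $W\cA$ are those of the introduction. Kernels and cokernels in $\pre$ are those of $\cA$. A strict subobject $S\subset M$ is filtered by $S\cap W_{\le\lambda}M$, and $M/S$ by the images of the $W_{\le\lambda}M$. We write $M[t]$ for $M$ with $t$ added to all breaks.
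\end{itemize}
\end{definition}

\begin{lemma}\label{lem:R}
Assume \eqref{eq:R}.
\begin{itemize}
\item[(1)] For $g\colon X\to Y$, the rank $\rk g$ of $\im g$ equals $\rk X-\rk\Ker g$. Strict subobjects satisfy the modular law, and $\pre$ is quasi-abelian.
\item[(2)] $\deg_\lambda^+X$ is the maximum of $\deg_\lambda S$ over all monics $S\to X$, and $\deg^-_\lambda X$ is the maximum of $-\deg_\lambda Q$ over all epis $X\to Q$. Both maxima are attained by strict morphisms. In particular, $\deg^+_\lambda S\le\deg^+_\lambda X$ and $\deg^-_\lambda Q\le\deg^-_\lambda X$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The first claim is \eqref{eq:R} for $\Coim g\to\im g$. Applied to $P\oplus Q\to X$, it gives $\rk(P+Q)+\rk(P\cap Q)=\rk P+\rk Q$. So for strict subobjects $A\subset B$ and $C$, the two sides of $A+(B\cap C)\subset B\cap(A+C)$ have the same rank, and hence coincide. By \cite[Proposition A.2.1]{Ech}, $\pre$ is quasi-abelian whenever this modular law holds in $\cA$.

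(2) By \eqref{eq:R} and \eqref{eq:dagger}, replacing $S$ by its image does not decrease $\deg_\lambda S$, so assume $S$ strict. Let $G=F_\mu^{>\lambda}X$. The object $S/(S\cap G)$ has a monic to $X/G$, whose slopes are at most $\lambda$. The object $G/(S\cap G)$ is a quotient of $G$, whose slopes exceed $\lambda$. Therefore
\[
\deg_\lambda S\le\deg_\lambda(S\cap G)\le\deg_\lambda G=\deg^+_\lambda X .
\]
The claim for $\deg_\lambda^-$ is dual.
\end{proof}

\section{Exactness and its failure}

Section \ref{sec:criterion} proves Theorem A. From Section \ref{sec:ineq} on, $\cA$ is a quasi-abelian category with a slope function satisfying \eqref{eq:R}.

\subsection{A criterion without slopes}\label{sec:criterion}

For an admissible pair $(\cX,\cY)$ in an exact category, let $\cI(\cX,\cY)$ be the class of images of morphisms from $\cX$ to $\cY$. The key point is that admissibility passes to extensions and respects the order of the factors.

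\begin{sublemma}\label{lem:star}
If $(\cX_1,\cY)$ and $(\cX_2,\cY)$ are admissible, then so is $(\cX_1*\cX_2,\cY)$, and
\[
\cI(\cX_1*\cX_2,\cY)\subset\cI(\cX_1,\cY)*\cI(\cX_2,\cY).
\]
Dually, if $(\cX,\cY_1)$ and $(\cX,\cY_2)$ are admissible, then so is $(\cX,\cY_1*\cY_2)$, with images in $\cI(\cX,\cY_1)*\cI(\cX,\cY_2)$.
\end{sublemma}

\begin{proof}
Let $0\to X_1\to X\to X_2\to0$ be exact with $X_i\in\cX_i$, and let $f\colon X\to Y$ with $Y\in\cY$. The restriction of $f$ to $X_1$ is admissible, with kernel $K_1\in\cX_1$, image $I_1$ and cokernel $Y'\in\cY$. Hence the induced morphism $X_2\to Y'$ is admissible too, with kernel $K_2\in\cX_2$, image $I_2$ and cokernel $C\in\cY$.

Let $I$ be the kernel of the admissible epi $Y\to Y'\to C$. It is an extension of $I_2$ by $I_1$. The morphism $f$ factors through $I$ and gives a morphism of short exact sequences
\[
\begin{array}{ccccccccc}
0&\to&X_1&\to&X&\to&X_2&\to&0\\
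&&\downarrow&&\downarrow&&\downarrow\\
0&\to&I_1&\to&I&\to&I_2&\to&0
\end{array}
\]
whose outer components are admissible epis. So $X\to I$ is an admissible epi, and its kernel is an extension of $K_2$ by $K_1$. Thus $f$ is admissible with kernel in $\cX_1*\cX_2$, image $I$ and cokernel $C$.
\end{proof}

\begin{subtheorem}\label{thm:criterion}
Let $\cE$ be an exact category, $\Lambda$ a partially ordered set, and $\cU$, $\cV$ families of classes in $\cE$ indexed by $\Lambda$. The following are equivalent:
\begin{itemize}
\item[(a)] $(W\cU,W\cV)$ is admissible in $\Fun(\Lambda,\cE)$.
\item[(b)] Each $(\cU_\lambda,\cV_\lambda)$ is admissible, and $\Hom(\cU_\lambda,\cV_\nu)=0$ for $\lambda>\nu$.
\end{itemize}
In this case $\cI(W\cU,W\cV)\subset W\cI$, where $\cI_\lambda=\cI(\cU_\lambda,\cV_\lambda)$.
\end{subtheorem}

\begin{proof}
Assume (b). Given $\lambda_1\prec\dots\prec\lambda_m$, put $\cX_i=\cU_{\lambda_i}\at{\lambda_i}$ and $\cY_j=\cV_{\lambda_j}\at{\lambda_j}$. By \eqref{eq:hom} and (b), the pair $(\cX_i,\cY_i)$ is admissible and $\Hom(\cX_i,\cY_j)=0$ for $i\ne j$. A zero morphism $X\to Y$ is admissible with kernel $X$, image $0$ and cokernel $Y$. So every $(\cX_i,\cY_j)$ is admissible.

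Put $\cY=\cY_1*\dots*\cY_m$. By the second half of Lemma \ref{lem:star}, $(\cX_i,\cY)$ is admissible with images in $\cI_{\lambda_i}\at{\lambda_i}$. By the first half, $(\cX_1*\dots*\cX_m,\cY)$ is admissible with images in $W\cI$. After inserting zero factors, an object of $W\cU$ and an object of $W\cV$ can be written with the same indices. This proves (a) and the last claim.

Assume (a). Let $g\colon U\to V$ with $U\in\cU_\lambda$, $V\in\cV_\nu$ and $\lambda\ge\nu$. The corresponding $f\colon U\at\lambda\to V\at\nu$ is admissible. So $g$ is admissible, and the kernel and cokernel of $f$ are computed pointwise. If $\lambda>\nu$, then $V\to\Coker g$ is a transition map of $\Coker f\in W\cV$. It is therefore monic, and $g=0$.

If $\lambda=\nu$, then $(\Ker g)\at\lambda$ is an iterated extension of objects $X_i\at{\lambda_i}$ with $X_i\in\cU_{\lambda_i}$ and distinct $\lambda_i$. Evaluation at $\lambda_i$ shows that $X_i=0$ when $\lambda_i<\lambda$. Evaluation at $\lambda$ then gives $\Ker g\in\cU_\lambda$. In the same way, $\Coker g\in\cV_\lambda$.
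\end{proof}

\begin{subcorollary}\label{cor:abelian}
Let $\cP_\lambda\subset\cE$ be strictly full additive subcategories. Then $W\cP$ is abelian with exact inclusion into $\Fun(\Lambda,\cE)$ if and only if each $\cP_\lambda$ is abelian with exact inclusion into $\cE$ and $\Hom(\cP_\lambda,\cP_\nu)=0$ for $\lambda>\nu$.
\end{subcorollary}

\begin{proof}
A strictly full additive subcategory $\cX$ of an exact category is abelian with exact inclusion if and only if $(\cX,\cX)$ is admissible. For the ``if'' direction, note that images lie in $\cX$, being kernels of cokernels. As $W\cP$ is closed under finite direct sums, Theorem \ref{thm:criterion} applies with $\cU=\cV=\cP$.
\end{proof}

\begin{subremark}\label{rmk:recover}
Let $\cA$ have a slope function; \eqref{eq:R} is not needed here. Let $\cU_\lambda$ and $\cV_\lambda$ consist of the objects with all slopes $\ge\lambda$ and $\le\lambda$ respectively. A nonzero $g$ from $\cU_\lambda$ to $\cV_\nu$ satisfies
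\[
\lambda\le\mu(\Coim g)\le\mu(\im g)\le\nu .
\]
So there is no such $g$ if $\lambda>\nu$. If $\lambda=\nu$, then $g$ is strict by \eqref{eq:dagger}, and $\deg_\lambda\im g=0$. A strict subobject of $\Coker g$ then has the same $\deg_\lambda$ as its preimage, so $\Coker g\in\cV_\lambda$. Dually, $\Ker g\in\cU_\lambda$. Thus condition (b) holds, and $(\udq,\uds)$ is admissible in $\Fun(\Lambda,\cA)$ with images in $W\cA$. Since $\pre$ is a full subcategory containing these kernels, images and cokernels, we obtain \cite[Theorems A and B]{Ech}.
\end{subremark}

\subsection{The defect inequality}\label{sec:ineq}

\begin{subdefinition}\label{def:defect}
For $M\in\pre$, put
\[
\delta(M)=\sum_\lambda\deg_\lambda\gr_\lambda M,\qquad h^\pm(M)=\sum_\lambda\deg^\pm_\lambda\gr_\lambda M .
\]
For $f\colon M\to N$, choose $\lambda_1<\dots<\lambda_m$ containing all breaks of $M$ and $N$, and put
\[
\ell(f)=\sum_{i<m}(\lambda_{i+1}-\lambda_i)\,\rk\frac{f(M)\cap W_{\le\lambda_i}N}{f(W_{\le\lambda_i}M)} .
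\]
This is the integral of a step function, so it does not depend on the choice. The \emph{defect} of $f$ is
\[
\df(f)=\ell(f)+(\deg\im f-\deg\Coim f).
\]
\end{subdefinition}

Both summands of the defect are nonnegative. The first vanishes if and only if $f$ is strictly compatible with the filtrations, and the second if and only if the underlying morphism is strict in $\cA$. Note also that $h^-(M)=0$ means $M\in\udq$, and $h^+(M)=0$ means $M\in\uds$.

\begin{sublemma}\label{lem:delta}
The function $\delta$ is additive on short exact sequences in $\pre$, and
\[
\df(f)=\delta(\im f)-\delta(\Coim f).
\]
Moreover, $\df(f)=0$ if and only if $f$ is strict in $\pre$. Hence $\delta/\rk$ is a slope function on $\pre$ which satisfies \eqref{eq:R}.
\end{sublemma}

\begin{proof}
If $\lambda_1<\dots<\lambda_m$ contain the breaks of $M$, summation by parts gives
\begin{equation}\label{eq:parts}
\delta(M)=\deg M-\lambda_m\rk M+\sum_{i<m}(\lambda_{i+1}-\lambda_i)\rk W_{\le\lambda_i}M .
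\end{equation}
For a strict subobject $S\subset M$, the morphism $W_{\le\lambda}M\to M/S$ has kernel $W_{\le\lambda}S$ and image $W_{\le\lambda}(M/S)$. So $\rk W_{\le\lambda}$ is additive by Lemma \ref{lem:R}(1), although the functor $W_{\le\lambda}$ need not be exact. Hence $\delta$ is additive.

Both $W_{\le\lambda}\Coim f$ and $f(W_{\le\lambda}M)$ have rank $\rk W_{\le\lambda}M-\rk W_{\le\lambda}\Ker f$, while $W_{\le\lambda}\im f=f(M)\cap W_{\le\lambda}N$. The formula for $\df(f)$ now follows from \eqref{eq:parts}. It shows that strict morphisms have defect zero. Conversely, if $\df(f)=0$, then $\Coim f\to\im f$ is an isomorphism in $\cA$ by \eqref{eq:dagger}. Under it, corresponding filtration steps are nested strict subobjects of equal rank, so they agree.

Finally, an epi-monic in $\pre$ is epi-monic in $\cA$, so it preserves the rank. If it is not invertible, it is not strict, and so it increases $\delta$ strictly.
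\end{proof}

We may therefore apply Definition \ref{def:slopes}(3) and Lemma \ref{lem:R}(2) to the quasi-abelian category $\pre$ with the degree $\delta$. We denote the resulting functions $\deg_0^\pm$ by $\eta^\pm$. Thus
\[
\eta^+(M)=\max_{S\subset M}\delta(S),\qquad\eta^-(M)=\max_{S\subset M}\bigl(-\delta(M/S)\bigr),
\]
where $S$ runs through the strict subobjects.

\begin{sublemma}\label{lem:mono}
Let $u$ stand for either $h$ or $\eta$. Then $u^+-u^-=\delta$, and every strict subobject $S\subset M$ in $\pre$ satisfies
\[
u^+(S)\le u^+(M),\qquad u^-(M/S)\le u^-(M).
\]
Moreover, $0\le\eta^\pm\le h^\pm$.
\end{sublemma}

\begin{proof}
The identity holds by definition, and the two inequalities for $\eta$ are Lemma \ref{lem:R}(2) in $\pre$. The kernel of $W_{\le\lambda}S\to\gr_\lambda M$ is $W_{<\lambda}S$, so $\gr_\lambda S\to\gr_\lambda M$ is monic. The morphism $W_{\le\lambda}M\to W_{\le\lambda}(M/S)$ is epi, so $\gr_\lambda M\to\gr_\lambda(M/S)$ is epi. These morphisms need not be strict, but Lemma \ref{lem:R}(2) applies to all monics and epis, and it gives the inequalities for $h$. Finally, $\delta(S)\le h^+(S)\le h^+(M)$ shows $\eta^+\le h^+$. Subtracting $\delta$ gives $\eta^-\le h^-$.
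\end{proof}

\begin{subtheorem}\label{thm:ineq}
Let $u$ stand for either $h$ or $\eta$. Every morphism $f\colon M\to N$ in $\pre$ satisfies
\[
\df(f)+u^-(\Ker f)+u^+(\Coker f)\le u^-(M)+u^+(N).
\]
\end{subtheorem}

\begin{proof}
Put $K=\Ker f$ and $C=\Coker f$. By Lemma \ref{lem:mono} and the additivity of $\delta$,
\begin{align*}
u^-(K)&=u^+(K)-\delta(K)\le u^+(M)-\delta(K)=u^-(M)+\delta(\Coim f),\\
u^+(C)&=u^-(C)+\delta(C)\le u^-(N)+\delta(C)=u^+(N)-\delta(\im f).
\end{align*}
Add these and use Lemma \ref{lem:delta}.
\end{proof}

The \emph{excess slopes} of $M$ are the $\rk M$ elements $\sigma-\lambda$, where $\lambda$ runs through the breaks and $\sigma$ through the slopes of $\gr_\lambda M$.

\begin{subcorollary}\label{cor:AR}
Let $f\colon M\to N$ have rank $r$. Let $x_1\le x_2\le\dots$ be the excess slopes of $M$, and $y_1\ge y_2\ge\dots$ those of $N$. Then
\[
\ell(f)\le\df(f)\le\sum_{i=1}^r(y_i-x_i),
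\]
and $f(M)\cap W_{\le\lambda}N\subset f(W_{\le\lambda+\ell(f)}M)$ for all $\lambda$. In particular, Theorem B(2) holds.
\end{subcorollary}

\begin{proof}
We may assume $r\ge1$. Passing from $N$ to $N[t]$ subtracts $t$ from every excess slope. So
\[
\delta(\im f)-ry_r=\delta\bigl((\im f)[y_r]\bigr)\le h^+(N[y_r])=\sum_{i\le r}(y_i-y_r),
\]
that is, $\delta(\im f)\le\sum_{i\le r}y_i$. Dually, $\delta(\Coim f)\ge\sum_{i\le r}x_i$. This gives the bound.

Put $A_s=f(W_{\le s}M)$, $B_s=f(M)\cap W_{\le s}N$ and $c=\ell(f)$. Suppose $B_\lambda\not\subset A_{\lambda+c}$. Then $A_s\ne B_s$ for all $s\in[\lambda,\lambda+c]$. So this closed interval is covered by intervals $[\lambda_i,\lambda_{i+1})$ on which $\rk(B_s/A_s)\ge1$. Their total length exceeds $c$, contradicting $c=\ell(f)$.
\end{proof}

\subsection{Filtered complexes}

Let $\cL$ be the left abelian envelope of $\cA$. It has a torsion pair with torsion-free class $\cA$, its torsion objects are the cokernels of the epi-monics of $\cA$, and $K_0(\cL)=K_0(\cA)$; see \cite[Proposition 1.2.14, Lemma 1.2.17]{And} and \cite[Remark 2.4(4)]{Ech}. So rank and degree extend to $\cL$. By \eqref{eq:R} and \eqref{eq:dagger}, the torsion objects are exactly those of rank zero, and the nonzero ones have positive degree.

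For $X\in\cL$ with torsion part $T$, put $\deg^+_\lambda X=\deg T+\deg_\lambda^+(X/T)$ and $\deg^-_\lambda X=\deg^+_\lambda X-\deg_\lambda X$. A subobject of $X$ is an extension of a subobject of $X/T$ by a subobject of $T$. Hence $\deg^+_\lambda X$ is again the maximum of $\deg_\lambda$ on subobjects, and $\deg^-_\lambda X$ is the maximum of $-\deg_\lambda$ on quotients. So $\deg_\lambda^+$ does not increase on passing to subobjects, nor $\deg^-_\lambda$ on passing to quotients. For $X'\subset X$, these two facts can be rewritten as
\begin{equation}\label{eq:subquot}
\deg^-_\lambda X'\le\deg^-_\lambda X+\deg_\lambda(X/X'),\qquad
\deg^+_\lambda(X/X')\le\deg^+_\lambda X-\deg_\lambda X'.
\end{equation}
The formulas of Definition \ref{def:defect} now define $\delta$ and $h^\pm$ for finitely filtered or graded objects of $\cL$. They also define $\ell(f)$ for filtered morphisms, with images taken in $\cL$. By \eqref{eq:parts}, we then have $\ell(f)=\delta(\im f)-\delta(\Coim f)$.

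\begin{subtheorem}\label{thm:complex}
Let $(K,d)$ be a complex in $\cL$ with an ascending $\Lambda$-indexed filtration by subcomplexes which is finite in each degree. Put $E^n=H^n(\gr K)$, and give $H^nK$ the induced filtration. Then for every $n$,
\[
\ell(d^n)+h^-(H^nK)+h^+(H^{n+1}K)\le h^-(E^n)+h^+(E^{n+1}).
\]
If the right-hand side is zero, then $d^n$ is strictly compatible with the filtration.
\end{subtheorem}

\begin{proof}
Since $\cL$ is abelian, $\gr$ is exact on short exact sequences with induced and quotient filtrations. So $\gr d^n$ factors as
\[
\gr K^n\twoheadrightarrow\gr\Coim d^n\xrightarrow{\ \gamma\ }\gr\im d^n\hookrightarrow\gr K^{n+1},
\]
where
\[
\Ker\gamma=\frac{\Ker(\gr d^n)}{\gr\Ker d^n},\qquad
\Coker\gamma=\frac{\gr\im d^n}{\im(\gr d^n)},\qquad
\delta(\Coker\gamma)-\delta(\Ker\gamma)=\ell(d^n).
\]
In each degree $m$ there is a chain
\[
\im(\gr d^{m-1})\subset\gr\im d^{m-1}\subset\gr\Ker d^m\subset\Ker(\gr d^m).
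\]
The quotient of its outer terms is $E^m$, and that of its inner terms is $\gr H^mK$. For $m=n$, we see that $\Ker\gamma=E^n/E'$ for a subobject $E'$ which has $\gr H^nK$ as a quotient. For $m=n+1$, we see that $\Coker\gamma\subset E^{n+1}$ and $\gr H^{n+1}K\subset E^{n+1}/\Coker\gamma$. Summing \eqref{eq:subquot} over $\lambda$ gives
\[
h^-(H^nK)\le h^-(E^n)+\delta(\Ker\gamma),\qquad h^+(H^{n+1}K)\le h^+(E^{n+1})-\delta(\Coker\gamma).
\]
Their sum is the claimed inequality.

Suppose the right-hand side vanishes. Then $\ell(d^n)=0$, so each $D_\lambda=W_{\le\lambda}\im d^n/W_{\le\lambda}\Coim d^n$ is torsion. If some $D_\lambda$ is nonzero, take the least such $\lambda$. The two filtrations agree below $\lambda$, so $D_\lambda$ is the $\lambda$th component of $\Coker\gamma\subset E^{n+1}$. Then $h^+(E^{n+1})\ge\deg D_\lambda>0$, a contradiction.
\end{proof}

\begin{subremark}
Suppose the breaks are integers. Let $W'$ and $W''$ be the filtrations on $B=d(K^n)$ coming from $K^n$ and from $K^{n+1}$. In the spectral sequence, the image of the differential $d_r$ leaving weight $\lambda$ and total degree $n$ is
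\[
\frac{W'_{\le\lambda}\cap W''_{\le\lambda-r}}{W'_{<\lambda}\cap W''_{\le\lambda-r}+W'_{\le\lambda}\cap W''_{<\lambda-r}}=\gr^{W'}_\lambda\gr^{W''}_{\lambda-r}B .
\]
This piece contributes $r$ times its rank to $\delta(B,W'')-\delta(B,W')=\ell(d^n)$. Hence $\ell(d^n)=\sum_r r\rk(d_r\colon E^n_r\to E_r^{n+1})$, which gives Theorem B(3).
\end{subremark}

\subsection{Two applications}

Let $\hatW\subset\pre$ be the full subcategory of objects with $\eta^+=\eta^-=0$. Its nonzero objects are the $\delta$-semistable objects of slope zero.

\begin{subtheorem}\label{thm:maximal}
\leavevmode
\begin{itemize}
\item[(1)] $\hatW$ is abelian and closed under kernels, cokernels and extensions in $\pre$. It contains $W\cA$, which is closed under subobjects and quotients in $\hatW$.
\item[(2)] If $\eta^-(M)=\eta^+(N)=0$, then every morphism $M\to N$ is strict.
\item[(3)] If $\eta^-(M)>0$, there is a non-strict morphism from $M$ to an object of $\hatW$. If $\eta^+(N)>0$, there is a non-strict morphism from an object of $\hatW$ to $N$.
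\end{itemize}
Thus neither class of objects in (2) can be enlarged, and every full subcategory of $\pre$ properly containing $\hatW$ has a morphism which is not strict in $\pre$.
\end{subtheorem}

\begin{proof}
Part (2) is the case of Theorem \ref{thm:ineq} with $u=\eta$ and right-hand side zero. For $f$ in $\hatW$, the same theorem gives $\eta^-(\Ker f)=\eta^+(\Coker f)=0$, and Lemma \ref{lem:mono} gives $\eta^+(\Ker f)=\eta^-(\Coker f)=0$. Semistable objects of a fixed slope are closed under extensions. So $\hatW$ is abelian with the stated closure properties. It contains $W\cA$ since $\eta^\pm\le h^\pm$. If $S$ is a subobject in $\hatW$ of $M\in W\cA$, then $h^+(S)\le h^+(M)=0$ and $h^-(S)=h^+(S)-\delta(S)=0$, so $S\in W\cA$. Quotients are dual. This proves (1).

If $\eta^-(M)>0$, the last graded piece $Q$ of the $\delta$-slope filtration of $M$ is $\delta$-semistable of some slope $t<0$. Then $Q[t]\in\hatW$. As $t<0$, the identity is a morphism $Q\to Q[t]$. The composite $M\to Q[t]$ has defect $-t\rk Q>0$. The second claim of (3) is dual.
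\end{proof}

An extension of mixed structures in $\pre$ therefore always lies in $\hatW$. We now decide when it must be mixed.

\begin{subtheorem}\label{thm:ext}
The following are equivalent:
\begin{itemize}
\item[(a)] $W\cA$ is closed under extensions in $\pre$.
\item[(b)] For every $X\in\cA$, every strict subobject $Q\subset X$ and every step $G$ of the slope filtration of $X$, the morphism $Q\to X/G$ is strict.
\end{itemize}
\end{subtheorem}

\begin{proof}
Assume (b), and let $0\to M\to N\xrightarrow{\pi}P\to0$ be exact in $\pre$ with $M,P\in W\cA$. Fix $\lambda$. The object $X=\pi^{-1}(W_{\le\lambda}P)/W_{\le\lambda}M$ is an extension of $W_{\le\lambda}P$, whose slopes are at most $\lambda$, by $M/W_{\le\lambda}M$, whose slopes exceed $\lambda$. So $X/F_\mu^{>\lambda}X=W_{\le\lambda}P$. By (b), the epi-monic $W_{\le\lambda}N/W_{\le\lambda}M\to W_{\le\lambda}P$ is strict, hence invertible. Thus the sequence is pointwise exact. By the $3\times3$ lemma, $\gr_\lambda N$ is an extension of $\gr_\lambda P$ by $\gr_\lambda M$, and so $N\in W\cA$.

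For the converse, given strict subobjects $Q,G\subset X$, put
\[
e(Q,G)=\deg(Q+G)+\deg(Q\cap G)-\deg Q-\deg G .
\]
The morphism $Q\to X/G$ has coimage $Q/(Q\cap G)$ and image $(Q+G)/G$. So $e(Q,G)\ge0$, with equality exactly when this morphism is strict. Call $(Q,G)$ \emph{bad} if $G$ is a step of the slope filtration and $e(Q,G)>0$.

Suppose (b) fails, and take $X$ of least rank with a bad pair. Let $(Q,G)$ be any bad pair in $X$, say with $G=F_\mu^{>\lambda}X$. The slopes of $G/(Q\cap G)$ exceed $\lambda$, and those of $(Q+G)/G$ do not. So $Q$ and $G$ induce a bad pair in $(Q+G)/(Q\cap G)$. By minimality,
\begin{equation}\label{eq:compl}
Q\cap G=0\quad\text{and}\quad Q+G=X\quad\text{for every bad pair $(Q,G)$ in $X$.}
\end{equation}
Fix a bad pair. Clearly $G\ne0,X$. We claim that $G$ is the only such step of the slope filtration.

Suppose $G'$ is a step with $G\subsetneq G'\subsetneq X$. The modular law gives $(Q\cap G')+G=G'$, so $Q\cap G'\ne0$, and
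\[
e(Q,G)=e(Q\cap G',G)+e(Q,G').
\]
Neither pair on the right satisfies \eqref{eq:compl}, so both terms vanish. This is a contradiction. Suppose instead that $G'$ is a step with $0\ne G'\subsetneq G$. Then $(Q+G')\cap G=G'$, so $Q+G'\ne X$, and
\[
e(Q,G)=e(Q,G')+e(Q+G',G).
\]
This is a contradiction for the same reason.

Hence $G$ and $X/G$ are semistable, of slopes $\alpha>\beta$. Filter $X$ with breaks $\beta,\alpha$ and $W_{\le\beta}X=Q$. By \eqref{eq:compl}, the sequence
\[
0\to G\at\alpha\to X\to(X/G)\at\beta\to0
\]
is exact in $\pre$, and its outer terms lie in $W\cA$. But $Q\to X/G$ is a non-invertible epi-monic, so $\gr_\beta X=Q$ has slope less than $\beta$. Thus (a) fails.
\end{proof}

\subsection{Remarks on the hypotheses}

\begin{subremark}\label{rmk:R}
If a slope function is unbounded above and below, then \eqref{eq:R} holds. To see this, let $X\to Y$ be an epi-monic of nonzero objects, and put $r=\rk Y-\rk X$ and $d=\deg Y-\deg X$. Condition \eqref{eq:dagger} for $X\oplus Z\to Y\oplus Z$ gives $r\mu(X\oplus Z)\le d$ for every $Z$. Given $Z_0\ne0$, take $Z=X^{\rk Z_0-1}\oplus Z_0^{\rk X}$. We get $r(\mu(X)+\mu(Z_0))\le2d$ for all $Z_0\neq0$, which forces $r=0$.
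\end{subremark}

\begin{subremark}
Andr\'e only requires the weak inequality $\mu(X)\le\mu(Y)$ in \eqref{eq:dagger}, and slope filtrations exist in that generality. In Section \ref{sec:ineq}, the strict inequality served only to identify defect zero with strictness. So Theorem \ref{thm:ineq} and Corollary \ref{cor:AR} hold for all of Andr\'e's slope functions on quasi-abelian categories satisfying \eqref{eq:R}. One example is the Mumford slope of torsion-free sheaves on a polarised smooth projective variety. In this setting, a morphism from $\udq$ to $\uds$ is still strictly compatible with the filtrations, with kernel in $\udq$ and cokernel in $\uds$.
\end{subremark}

\section{Examples}\label{sec:examples}

\subsection{Hodge structures}\label{sec:hodge}

Let $\cA$ be the category of finite-dimensional vector spaces over a field $k$ with two finite descending $\mathbb Q$-indexed filtrations $F$ and $\bar F$. The rank is the dimension, and the degree is $\sum_pp\,(\dim\gr_F^p+\dim\gr^p_{\bar F})$. Then $W\cA$ is the category of abstract mixed Hodge structures \cite[Example 4.1.3]{Ech}. Epi-monics are bijective, so \eqref{eq:R} holds.

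\begin{subexample}
Take three distinct lines $L_1,L_2,L_3$ in $N=k^2$. Let $F$ have breaks $0,1$ with $F^{\ge1}=L_1$. Let $\bar F$ have breaks $0,2$ with $\bar F^{\ge2}=L_2$. Let $W$ have breaks $1,2$ with $W_{\le1}=L_3$. The strict subobject $L_2$ is pure of type $(0,2)$ and weight $2$, and $N/L_2$ is pure of type $(1,0)$ and weight $1$. But $\gr_1N=L_3$ has type $(0,0)$. So $W\cA$ is not closed under extensions in $\pre$.
\end{subexample}

\subsection{Twistor structures}

Let $\cA$ be the category of vector bundles on $\mathbb P^1_{\mathbb C}$, with homogeneous coordinates $x,y$, the usual slope and $\Lambda=\mathbb Q$. Then $W\cA$ is the category of mixed twistor structures. Epi-monics are generically invertible, so \eqref{eq:R} holds.

\begin{subexample}
Let $n\ge1$. Filter $N=\cO(1)\oplus\cO$ with breaks $0,1$, where $W_{\le0}N=\cO(-n)$ is embedded by $(x^{n+1},y^n)$. Then $N$ is an extension in $\pre$ of $\cO\at0$ by $\cO(1)\at1$, and both of these are mixed. The graded pieces of $N$ are $\cO(-n)$ and $\cO(n+1)$, so $N\notin W\cA$. This completes the proof of Theorem C.

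Here $\eta^\pm(N)=0$ while $h^\pm(N)=n$. So Theorem \ref{thm:maximal}(2) applies to objects which are arbitrarily far from $\udq$ and $\uds$.
\end{subexample}

\begin{subexample}\label{ex:sharp}
Let $r,c\ge1$ be integers. The bidiagonal matrix with rows $(\dots,y^c,-x^c,\dots)$ has full rank at every point, and gives an exact sequence
\[
0\to\cO(c-rc)\to\cO^r\to\cO(c)^{r-1}\to0 .
\]
This makes $\cO^r$ a mixed twistor structure $N$ with lowest weight $c-rc$. Let $M=\cO^r\at c$, and let $f\colon M\to N$ be the identity. Then
\[
\df(f)=\ell(f)=rc=h^-(M),\qquad h^+(N)=0 .
\]
So equality holds in Theorem B(1), and in Theorem B(3) for the two-term complex $f$. In Theorem B(2) we may take $a=c$ and $b=0$. Since $W_{\le c-rc}N\ne0$ and $W_{<c}M=0$, the shift $(a+b)\rk f=rc$ cannot be reduced. In particular, no bound independent of the rank exists.
\end{subexample}

The version of Theorem \ref{thm:ineq} with $\eta$ is sharp for every single domain.

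\begin{subproposition}
In the Hodge and twistor cases, for every $M\in\pre$, the number $\eta^-(M)$ is the largest defect of a morphism from $M$ to an object of $\hatW$.
\end{subproposition}

\begin{proof}
The upper bound is Theorem \ref{thm:ineq}. Let $Q$ be the quotient of $M$ by the part of its $\delta$-slope filtration with slopes $\ge0$. Its $\delta$-slope filtration has graded pieces $Q_j$ of slopes $t_j<0$, and $\delta(Q)=-\eta^-(M)$.

Strict subobjects of $Q$ correspond to subspaces of a vector space, namely the underlying space or the generic fibre. Choose a basis of this space adapted both to $W$ and to the $\delta$-slope filtration. Add $t_j$ to the weight of each basis vector belonging to $Q_j$. The resulting filtered object $N$ is an iterated extension in $\pre$ of the $Q_j[t_j]$, so $N\in\hatW$. The identity is a morphism $Q\to N$, and the composite $M\to N$ has defect $\delta(N)-\delta(Q)=\eta^-(M)$.
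\end{proof}

\subsection{Monodromy-weight structures}

\begin{subexample}
Let $\cA$ be the category of $l$-adic representations of the Galois group of a local field of residue characteristic $p\ne l$. The slope is the mean Frobenius weight \cite[Definition 4.3.2]{Ech}. This category is abelian, so \eqref{eq:R} holds.

Write $V_{(a)}$ for the $a$th graded piece of the monodromy filtration of $V$. Let $U\subset V$ be the first step of the slope filtration, of slope $\nu$. By \cite[Corollary 4.3.4 and the first proof of Proposition 4.3.3]{Ech}, the monodromy filtration of $V$ induces that of $U$, and $U_{(a)}$ is the part of $V_{(a)}$ of weight $\nu+a$. It follows that the monodromy filtration of $V$ also induces that of $V/U$. By induction, the slopes of $V$ are the numbers $w-a$, where $w$ runs through the Frobenius weights of $V_{(a)}$. For a filtered representation this gives
\[
h^+(V)=\sum_{\lambda,a,w}(w-a-\lambda)_+,\qquad h^-(V)=\sum_{\lambda,a,w}(\lambda+a-w)_+,
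\]
where $w$ now runs through the weights of $(\gr_\lambda V)_{(a)}$, with multiplicity. So Theorem B bounds the failure of strictness by the deviation from the monodromy-weight relation $w=\lambda+a$, without assuming that relation.
\end{subexample}

\subsection{Locally compact groups}

\begin{subexample}
Let $\cE$ be the quasi-abelian category of locally compact abelian groups \cite{HS}, and let $\Lambda=\{0<1\}$. Let $\cP_0$ consist of the discrete groups, and $\cP_1$ of the Pontryagin duals of discrete $\mathbb Q$-vector spaces. Both are abelian and exactly embedded. The groups in $\cP_1$ are connected, so $\Hom(\cP_1,\cP_0)=0$. By Corollary \ref{cor:abelian}, the pairs $\Gamma\subset G$ with $\Gamma$ discrete and $G/\Gamma\in\cP_1$ form an abelian category. A number field inside its ad\`eles is such a pair. The object $\mathbb Z\subset\mathbb Z$ has infinite length, so this category is covered neither by \cite{Ech} nor by \cite{Eno}.
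\end{subexample}

\appendix
\section{Filtrations without breaks}

Let $\Lambda=\mathbb R$, and allow the rank on the quasi-abelian category $\cA$ to take real values, still positive on nonzero objects. We keep \eqref{eq:dagger} and \eqref{eq:R}. Slope filtrations will not be used.

\begin{definition}
A \emph{bounded filtration} on $M$ is an increasing family of strict subobjects $W_{\le\lambda}M$, equal to $0$ for $\lambda\ll0$ and to $M$ for $\lambda\gg0$, such that $\rho_M(\lambda)=\rk W_{\le\lambda}M$ is right continuous. Its \emph{slices} are the filtered objects $M_{a,b}=W_{\le b}M/W_{\le a}M$ for $a<b$.

We call $M$ \emph{uds} if every nonzero strict subobject of every $M_{a,b}$ has slope at most $b$. We call it \emph{udq} if every nonzero strict quotient of every $M_{a,b}$ has slope at least $a$, and \emph{mixed} if it is both.
\end{definition}

For integer ranks, these are the objects of $\uds$, $\udq$ and $W\cA$. In general, a mixed object need not have any nonzero pure subquotient.

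\begin{theorem}
Let $f\colon M\to N$ be a morphism of objects with bounded filtrations, where $M$ is udq and $N$ is uds. Then $f$ is strict, $\Ker f$ is udq, $\im f$ is mixed and $\Coker f$ is uds, and all three are computed in $\Fun(\mathbb R,\cA)$. The mixed objects form an abelian category, exactly embedded in $\Fun(\mathbb R,\cA)$.
\end{theorem}

\begin{proof}
For a strict subobject $S\subset M$ we have $\rho_M=\rho_S+\rho_{M/S}$, as in Lemma \ref{lem:delta}. Both summands are nondecreasing, so both are right continuous. Thus kernels and cokernels exist and are given as before. The function $\delta(M)=\deg M-\int\lambda\,d\rho_M$ is additive, and integration by parts gives
\[
\delta(\im f)-\delta(\Coim f)=\deg\im f-\deg\Coim f+\int(\rho_{\im f}-\rho_{\Coim f})\,d\lambda .
\]
The integrand is nonnegative and right continuous. So, as in Lemma \ref{lem:delta}, this difference is nonnegative and vanishes only if $f$ is strict.

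Slices inherit the properties uds and udq. Strict subobjects inherit uds, since the maps on slices are monic. Strict quotients inherit udq, since the maps on slices are epi. If $X$ is uds and $a_0<\dots<a_m$ subdivide a sufficiently large interval, then
\[
\deg X=\sum_i\deg X_{a_{i-1},a_i}\le\sum_ia_i\bigl(\rho_X(a_i)-\rho_X(a_{i-1})\bigr).
\]
Letting the mesh tend to zero gives $\delta(X)\le0$. On the other hand, $\deg_bS\le\delta(S)$ for any strict subobject $S$ of a slice $X_{a,b}$, for arbitrary $X$. So $X$ is uds if and only if $\delta\le0$ on all strict subobjects of all slices. In the same way, $X$ is udq if and only if $\delta\ge0$ on all strict quotients of all slices.

Now $0\le\delta(\Coim f)\le\delta(\im f)\le0$. Hence $f$ is strict, $I=\im f$ is mixed, and $\delta(I_{a,b})=0$ for all $a<b$. Apply this conclusion to the epi $W_{\le\lambda}M\to W_{\le\lambda}I$ and to the monic $I/W_{\le\lambda}I\to N/W_{\le\lambda}N$. Both are therefore strict. Put $K=\Ker f$ and $C=\Coker f$. Strictness of the epi says that $0\to K\to M\to I\to0$ is pointwise exact. Strictness of the monic shows, by the $3\times3$ lemma, that $W_{\le\lambda}N/W_{\le\lambda}I\to C$ is a strict monic. So $0\to I\to N\to C\to0$ is pointwise exact too. By the $3\times3$ lemma again, both sequences remain pointwise exact on slices.

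Let $S\subset C_{a,b}$ be a strict subobject with preimage $S'\subset N_{a,b}$. Then $0\to I_{a,b}\to S'\to S\to0$ is pointwise exact, so $\delta(S)=\delta(S')\le0$. Hence $C$ is uds. For a strict subobject $S\subset K_{a,b}$, we have $\delta(K_{a,b}/S)=\delta(M_{a,b}/S)-\delta(I_{a,b})\ge0$. Hence $K$ is udq. If $M$ and $N$ are mixed, then $K$ is also uds and $C$ is also udq, which gives the last claim.
\end{proof}

\begin{example}
Let $R$ be the ring of measurable functions $[0,1]\to\mathbb C$ modulo null functions. It is von Neumann regular, so its finitely generated projective modules form an abelian category. The integral of the fibre dimension is a real-valued rank. Form $\cA$ from these modules as in Section \ref{sec:hodge}, using two descending filtrations which are bounded after reversing the sign of the index, and replacing the sums in the degree by integrals.

On $R$ itself, let $F^{\ge p}$ consist of the functions supported in $[p,\infty)$, let $\bar F$ have its only break at $0$, and let $W_{\le\lambda}$ consist of the functions supported in $(-\infty,\lambda]$. The summand of $R$ supported on a measurable set $A$ has rank $\int_Adx$ and degree $\int_Ax\,dx$. So $R$ is mixed. Its function $\rho_R$ is continuous, so it has no nonzero pure subquotient.
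\end{example}

\end{document}
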